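\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem*{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\operatorname{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}

\title{Change-point analysis for long-range dependent time series:\\
a reduction principle for all symmetric scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
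\maketitle

\begin{abstract}
We study change-point tests that assign a score to each observation of a subordinated Gaussian time series and cumulate the scores. The observations take values in a Polish space. The scores may depend on the whole sample in any measurable way, as long as they ignore its time order. This includes ordinary ranks, depth ranks, optimal transport ranks and scores learned from the data. If the Gaussian process is non-deterministic, all these statistics obey one reduction principle, for every Hermite rank in the long-range dependent regime, under stationarity and under local alternatives. No condition on the smoothness, complexity or convergence of the scores is needed. For a level shift in Gaussian data, every non-degenerate test of this kind is asymptotically equivalent to the CuSum test. We also characterize the function classes for which the uniform reduction principle of Dehling and Taqqu holds. Both results follow from a coupling in which the Gaussian process is a rearrangement of an i.i.d.\ sequence.
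\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that observations $X_1,\dots,X_n$ in a Polish space $\X$ have marginal laws $P_1,\dots,P_n$, and that we wish to test
\begin{align*}
H:\ &P_1=\dots=P_n
\intertext{against}
A:\ &P_1=\dots=P_k\neq P_{k+1}=\dots=P_n\quad\text{for some }k<n.
\end{align*}
Many nonparametric tests attach a score $a_i$ to each $X_i$ and reject for large values of
\begin{equation}\label{eq:stat}
S_n(a):=\max_{1\le k<n}\|S_{k,n}(a)\|,\qquad
S_{k,n}(a):=\sum_{i=1}^k(a_i-\bar a_n),\qquad \bar a_n:=\frac1n\sum_{i=1}^na_i .
\end{equation}
The score $a_i$ is computed from $X_i$ and the pooled sample, without reference to the time order. We call such scores \emph{symmetric}. The classical choice is a function of the rank of $X_i$. For multivariate data one may use depth ranks (Chenouri et al., 2020) or optimal transport ranks (Hallin et al., 2021; Werenski et al., 2023). Cui et al.\ (2025) allow general symmetric transformations of independent data.

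For i.i.d.\ observations, one fact governs all of these statistics: given the unordered sample, every time order is equally likely. It therefore does not matter how the scores were computed. Under dependence this fact is lost.

For long-range dependent data, the usual substitute is the uniform reduction principle of Dehling and Taqqu (1989). It underlies the analysis of the Wilcoxon test by Dehling, Rooch and Taqqu (2013, 2017) and by Betken (2016). Building on a weighted version due to Buchsteiner (2015), Betken and Wendler (2020) treat real-valued observations with ranks $R_i$ and scores $h(R_i/(n+1))$, where $h$ is a fixed function of finite weighted variation. They find that, for Gaussian data, all these tests are as efficient as the CuSum test. Reduction principles for other classes of functions have been obtained under bracketing conditions by Arcones (1994) and, for the sequential process and uniformly bounded classes, by Buchsteiner (2018). This approach requires the scores to come from a small class of functions. We know of no necessary and sufficient condition on that class, and of no limit theorem for general symmetric scores under long-range dependence.

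This paper provides both for observations $X_i=G(\xi_i)$, where $(\xi_i)$ is a non-deterministic Gaussian process. Let $d_n$ denote the normalization in the non-central limit theorem.

Theorem~\ref{thm:iff} states that an $L^2$-bounded class satisfies the uniform reduction principle if and only if its empirical process for \emph{independent} observations is $o_P(d_n)$. This condition can fail even for Lipschitz functions on $[0,1]^3$.

Theorems~\ref{thm:null} and~\ref{thm:alt}, our main results, show that this obstruction does not affect the statistics \eqref{eq:stat}. For a univariate Gaussian process and Hermite rank one, they give under the hypothesis
\[
S_{k,n}(a)=\hat J\sum_{i=1}^k(\xi_i-\bar\xi_n)+\sigma_n\,o_P(d_n)
\]
uniformly in $k$, for \emph{every} symmetric score rule. Here $\sigma_n$ is the empirical standard deviation of the scores, and $\hat J$ is their empirical covariance with $\E[\xi_i\mid X_i]$. The rule enters the leading term only through the factor $\hat J$, which self-normalization removes.

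Our proofs use the soft local time coupling of Popov and Teixeira (2015). De Bernardini, Gallesco and Popov (2018) applied it to compare the occupation measures of Markov chains with those of i.i.d.\ samples. Splitting an empirical process into a martingale and a smooth predictable part is also a known device; see Wu (2003). Mansanarez, Poly and Zheng (2026) combine martingale methods with non-determinism and hypercontractivity to prove a functional Breuer--Major theorem. The observation behind our main results is that the soft local times of a Gaussian process can be encoded by a polylogarithmic number of bits, accurately enough to identify the sample exactly. A union bound over the codes then takes the place of exchangeability.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:practice} treats self-normalized tests. The proofs are given in the appendix.

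\section{Preliminaries}\label{sec:pre}

\subsection{Symmetric scores}

Let $\HH$ be a separable Hilbert space.

\begin{definition}
A \emph{symmetric score rule} is a Borel map $a=(a_1,\dots,a_n):\X^n\to\HH^n$ such that
\[
a_i(x_{\varsigma(1)},\dots,x_{\varsigma(n)})=a_{\varsigma(i)}(x_1,\dots,x_n)
\]
for all $i$ and all permutations $\varsigma$. We write $a_i$ for $a_i(X_1,\dots,X_n)$ and put
\[
\sigma_n^2:=\frac1n\sum_{i=1}^n\|a_i-\bar a_n\|^2 .
\]
\end{definition}

The rules used for different sample sizes need not be related. For $\mathcal R_n\ge0$, the notation $\mathcal R_n=\sigma_n\,o_P(d_n)$ means that $\PP(\mathcal R_n>\epsilon\sigma_nd_n)\to0$ for every $\epsilon>0$.

\begin{example}
For $\X=\R$ and $R_i=\sum_j1_{\{X_j\le X_i\}}$, the scores $b_n(R_i)$ are symmetric for any numbers $b_n(1),\dots,b_n(n)$. These numbers may themselves be computed from the order statistics. Further examples are depth ranks, spatial ranks, kernel features with a data-driven bandwidth, and the output of any clustering or dimension reduction procedure that treats the observations symmetrically.
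\end{example}

\subsection{Long-range dependence}

Let $\mu$ be the standard normal law on $\R^p$ and $\langle f,g\rangle:=\int fg\,d\mu$. For matrices, $\|\cdot\|$ is the operator norm.

\begin{assumption}\label{ass:cov}
The sequence $(\xi_i)_{i\in\mathbb Z}$ is stationary and Gaussian, with marginal law $\mu$. For some $D\in(0,1)$ and a positive slowly varying function $L$, the covariance $\gamma(k):=\Cov(\xi_0,\xi_k)$ satisfies $\|\gamma(k)\|=O(k^{-D}L(k))$.
\end{assumption}

\begin{assumption}\label{ass:nondet}
The prediction error $\xi_0-\E[\xi_0\mid\xi_{-1},\xi_{-2},\dots]$ has a non-singular covariance matrix.
\end{assumption}

\begin{remark}
Assumption~\ref{ass:nondet} is not made by Dehling and Taqqu (1989) or by Betken and Wendler (2020). For $p=1$, it holds by the Kolmogorov--Szeg\H{o} formula whenever there is a spectral density with integrable logarithm. This covers fractional Gaussian noise and Gaussian FARIMA processes.
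\end{remark}

Let $H_m$ be the monic Hermite polynomials. The functions
\[
\psi_\alpha(x):=\prod_{l=1}^p\frac{H_{\alpha_l}(x_l)}{\sqrt{\alpha_l!}},\qquad\alpha\in\N_0^p,
\]
form an orthonormal basis of $L^2(\mu)$. We write $|\alpha|=\alpha_1+\dots+\alpha_p$ and
\[
T_{k,\alpha}:=\sum_{i=1}^k\psi_\alpha(\xi_i),\qquad
T^\circ_{k,\alpha}:=T_{k,\alpha}-\frac knT_{n,\alpha}.
\]

\begin{definition}
For a Borel map $G:\R^p\to\X$, let $P$ be the law of $G(\xi_0)$ and let
\[
j_\alpha(y):=\E[\psi_\alpha(\xi_0)\mid G(\xi_0)=y].
\]
The \emph{Hermite rank} of $G$ is the smallest $|\alpha|\ge1$ for which $j_\alpha\ne0$ in $L^2(P)$.
\end{definition}

For $\X=\R$ this is the usual Hermite rank of the class $1_{\{G\le y\}}-P((-\infty,y])$, $y\in\R$. Throughout, $r$ is a positive integer with $rD<1$, and
\[
H:=1-\frac{rD}2\in\Big(\frac12,1\Big),\qquad d_n:=n^HL(n)^{r/2},\qquad M:=\lfloor1/D\rfloor+1 .
\]
If $p=1$ and $\gamma(k)\sim k^{-D}L(k)$, then $d_{n,r}^2:=\Var\sum_{i\le n}H_r(\xi_i)$ is asymptotic to a positive multiple of $d_n^2$, and
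\begin{equation}\label{eq:taqqu}
d_{n,r}^{-1}\sum_{i=1}^{\lfloor nt\rfloor}H_r(\xi_i)\overset{\mathcal D}{\longrightarrow}Z_{r,H}(t)\quad\text{in }D[0,1],
\end{equation}
where $Z_{r,H}$ is the Hermite process; see Dobrushin and Major (1979) and Taqqu (1979). We put $Z^\circ_{r,H}(t):=Z_{r,H}(t)-tZ_{r,H}(1)$.

\section{Main Results}\label{sec:main}

\subsection{The sequential empirical process}

We call a countable class $\F$ of Borel functions on $\R^p$ \emph{admissible} if its members have $\mu$-mean zero, it is bounded in $L^2(\mu)$, and its envelope $F:=\sup_{f\in\F}|f|$ is finite. We write $\|\cdot\|_\F$ for the supremum of the absolute value over $f\in\F$. With $\zeta_1,\zeta_2,\dots$ i.i.d.\ with law $\mu$, let
\[
e_n(\F):=\E\Big\|\sum_{j=1}^nf(\zeta_j)\Big\|_\F .
\]
The first result represents the Gaussian process as a rearrangement of such a sequence and compares the two empirical processes.

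\begin{proposition}\label{prop:coupling}
Let Assumptions~\ref{ass:cov} and~\ref{ass:nondet} hold. There are a constant $\kappa>0$ and a joint realization of $(\xi_i)_{i\ge1}$, $(\zeta_j)_{j\ge1}$ and a random permutation $\pi$ of $\N$ such that $\xi_i=\zeta_{\pi(i)}$ for all $i$, and the following holds.
\begin{enumerate}
\item[(i)] With probability tending to one, $|\pi(i)-i|\le n^{1-\kappa}$ for all $i\le n$, and $\{1,\dots,\lfloor n/2\rfloor\}\subset\{\pi(1),\dots,\pi(n)\}$.
\item[(ii)] For every admissible class with integrable envelope,
\begin{multline*}
\max_{k\le n}\Big\|\sum_{i=1}^kf(\xi_i)-\sum_{i=1}^kf(\zeta_i)-\sum_{1\le|\alpha|<M}\langle f,\psi_\alpha\rangle T_{k,\alpha}\Big\|_\F\\
=O_P\Big(\sqrt n+e_{\lceil n^{1-\kappa}\rceil}(\F)+\E\max_{j\le n}F(\zeta_j)\Big).
\end{multline*}
\end{enumerate}
\end{proposition}

The coupling does not depend on $\F$, and the error involves the complexity of $\F$ only at the smaller sample size $n^{1-\kappa}$. This allows us to transfer statements in both directions.

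\begin{theorem}\label{thm:iff}
Let Assumptions~\ref{ass:cov} and~\ref{ass:nondet} hold. Let $\F$ be admissible, with $\langle f,\psi_\alpha\rangle=0$ for all $f\in\F$ and $|\alpha|<r$. Then
\begin{equation}\label{eq:urp}
\max_{k\le n}\Big\|\sum_{i=1}^kf(\xi_i)-\sum_{|\alpha|=r}\langle f,\psi_\alpha\rangle T_{k,\alpha}\Big\|_\F=o_P(d_n)
\end{equation}
if and only if
\begin{equation}\label{eq:iid}
\Big\|\sum_{j=1}^nf(\zeta_j)\Big\|_\F=o_P(d_n).
\end{equation}
Condition \eqref{eq:iid} remains sufficient if Assumption~\ref{ass:nondet} is replaced by the existence of a spectral density.
\end{theorem}

Since $\sqrt n=o(d_n)$, every admissible Donsker class satisfies \eqref{eq:iid}. Much larger classes do so as well, up to a sharp threshold.

\begin{example}
Let $p\ge3$, and let the coordinates of $(\xi_i)$ be independent fractional Gaussian noises with Hurst index $H>1/2$. Let $X_i\in[0,1]^p$ arise from $\xi_i$ by applying the normal distribution function to each coordinate. Take for $\F$ a countable dense set of centered $1$-Lipschitz functions of $X_i$. The left-hand side of \eqref{eq:iid} is $n$ times the Wasserstein distance between the uniform law and its empirical measure. It has exact order $n^{1-1/p}$ (Dudley, 1969). Hence \eqref{eq:urp} holds with $r=1$ if and only if $H>1-1/p$.
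\end{example}

\begin{remark}
Proposition~\ref{prop:coupling} is false without Assumption~\ref{ass:nondet}. Let $p=1$, and let the spectral density be proportional to $|\lambda|^{D-1}$ times a smooth cutoff supported in $[-\frac12,\frac12]$. The differences $\nabla^m\xi_i$ of order $m$ have variance at most $4^{-m}$. So with probability tending to one, $|\nabla^m\xi_i|\le(2/3)^m$ for all $m<i\le2m$. A fixed ordered tuple of $2m$ distinct members of $\zeta_1,\dots,\zeta_{4m}$ satisfies these inequalities with probability at most $(2/3)^{m^2}$. There are at most $(4m)^{2m}$ such tuples, so (i) cannot hold.
\end{remark}

\subsection{Symmetric scores under stationarity}

We now turn to the statistics \eqref{eq:stat}. Here no counterpart of \eqref{eq:iid} is required.

\begin{theorem}\label{thm:null}
Let Assumptions~\ref{ass:cov} and~\ref{ass:nondet} hold, and let $X_i=G(\xi_i)$, where $G$ has Hermite rank $r$ and $rD<1$. Put
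\[
\hat J_\alpha:=\frac1n\sum_{i=1}^n(a_i-\bar a_n)\,j_\alpha(X_i).
\]
There is a $\kappa>0$ such that
\[
\sup_a\ \PP\bigg(\max_{k\le n}\Big\|S_{k,n}(a)-\sum_{|\alpha|=r}\hat J_\alpha T^\circ_{k,\alpha}\Big\|>n^{-\kappa}d_n\sigma_n\bigg)\longrightarrow0,
\]
where the supremum runs over all symmetric score rules $a:\X^n\to\HH^n$.
\end{theorem}

If the scores estimate a fixed function, the coefficients $\hat J_\alpha$ can be replaced by their limits. Consistency suffices, however slow the rate.

\begin{corollary}\label{cor:consistent}
In the setting of Theorem~\ref{thm:null}, suppose that for some $\varphi\in L^2(P;\HH)$
\begin{equation}\label{eq:consistent}
\frac1n\sum_{i=1}^n\|a_i-\varphi(X_i)\|^2\overset{P}{\longrightarrow}0.
\end{equation}
Then
\[
\max_{k\le n}\Big\|S_{k,n}(a)-\sum_{|\alpha|=r}\E[\varphi(X_1)\psi_\alpha(\xi_1)]\,T^\circ_{k,\alpha}\Big\|=o_P(d_n).
\]
If moreover $p=1$ and $\gamma(k)\sim k^{-D}L(k)$, then
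\[
d_{n,r}^{-1}S_n(a)\overset{\mathcal D}{\longrightarrow}\frac1{r!}\big\|\E[\varphi(X_1)H_r(\xi_1)]\big\|\sup_{t\in[0,1]}|Z^\circ_{r,H}(t)|.
\]
\end{corollary}

For joint limit theorems for the sums $T_{k,\alpha}$ when $p>1$, see Arcones (1994) and Buchsteiner (2018).

\begin{example}
Let $P$ have a Lebesgue density on $\R^m$ and finite second moments. Choose points $c_{n,1},\dots,c_{n,n}$ whose empirical law converges weakly, and with second moments, to a reference law. The optimal transport ranks are $a_i=c_{n,\varsigma(i)}$, where the permutation $\varsigma$ minimizes $\sum_i|X_i-c_{n,\varsigma(i)}|^2$. If there are several minimizers, we average over them.

Let $\varphi$ be the Brenier map from $P$ to the reference law. By the ergodic theorem and the stability of optimal plans (Villani, 2009, Theorem 5.20), almost surely and for every choice of minimizers, the empirical law of $(X_i,c_{n,\varsigma(i)})$ converges with second moments to the law of $(X_1,\varphi(X_1))$. Approximating $\varphi$ in $L^2(P)$ by bounded continuous functions gives \eqref{eq:consistent}. Thus Corollary~\ref{cor:consistent} applies in every dimension, without any regularity of $\varphi$.
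\end{example}

\subsection{Symmetric scores under local alternatives}

Fix $\tau\in(0,1)$, and put $k^*:=\lfloor n\tau\rfloor$ and $\tau_n:=k^*/n$. We now observe
\begin{equation}\label{eq:altmodel}
X_i=\begin{cases}G(\xi_i)&\text{if }i\le k^*,\\ G_n(\xi_i)&\text{if }i>k^*,\end{cases}
\end{equation}
with Borel maps $G,G_n:\R^p\to\X$. Let $P^{(n)}$ and $j_\alpha^{(n)}$ be defined from $G_n$ as $P$ and $j_\alpha$ are from $G$. Put
\[
\nu_n:=\tau_nP+(1-\tau_n)P^{(n)},\qquad u_n:=\frac{dP}{d\nu_n},\qquad v_n:=\frac{dP^{(n)}}{d\nu_n}.
\]

\begin{assumption}\label{ass:alt}
The map $G$ has Hermite rank $r$, with $rD<1$, and each $G_n$ has Hermite rank at least $r$. Moreover,
\[
\|u_n-v_n\|_{L^2(\nu_n)}=O(d_n/n)\qquad\text{and}\qquad
\|u_nj_\alpha-v_nj_\alpha^{(n)}\|_{L^2(\nu_n)}\to0\quad\text{for }|\alpha|=r.
\]
\end{assumption}

\begin{theorem}\label{thm:alt}
Let Assumptions~\ref{ass:cov}, \ref{ass:nondet} and~\ref{ass:alt} hold in model \eqref{eq:altmodel}. Put
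\[
\tilde J_\alpha:=\frac1n\sum_{i=1}^n(a_i-\bar a_n)(u_nj_\alpha)(X_i),\qquad
\tilde D:=\frac1n\sum_{i=1}^n(a_i-\bar a_n)(u_n-v_n)(X_i).
\]
Then, for every sequence of symmetric score rules,
\[
\max_{k\le n}\Big\|S_{k,n}(a)-\sum_{|\alpha|=r}\tilde J_\alpha T^\circ_{k,\alpha}-\Big(k\wedge k^*-\frac{kk^*}n\Big)\tilde D\Big\|=\sigma_n\,o_P(d_n).
\]
\end{theorem}

\begin{example}
Let $\X=\R^m$, let $G$ have Hermite rank $r$, and let $G_n=G+h_n$ with $|h_n|=O(d_n/n)$. Assumption~\ref{ass:alt} holds if $P$ has a density $\varrho$ with finite Fisher information, that is, $\sqrt\varrho\in W^{1,2}(\R^m)$.

To see this, put $\varrho_n=\varrho(\cdot-h_n)$ and note that $j^{(n)}_\alpha=j_\alpha(\cdot-h_n)$. First,
\[
\|u_n-v_n\|^2_{L^2(\nu_n)}=\int\frac{(\varrho-\varrho_n)^2}{\tau_n\varrho+(1-\tau_n)\varrho_n}\le C\int(\sqrt\varrho-\sqrt{\varrho_n})^2\le C|h_n|^2 .
\]
Second, since $u_n$ and $v_n$ are uniformly bounded,
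\[
\|u_nj_\alpha-v_nj^{(n)}_\alpha\|_{L^2(\nu_n)}\le\|(\sqrt{u_n}-\sqrt{v_n})j_\alpha\|_{L^2(P)}+C\|j_\alpha\sqrt\varrho-j^{(n)}_\alpha\sqrt{\varrho_n}\|_{L^2(\R^m)} .
\]
The first term tends to zero by dominated convergence, and the second by continuity of translations in $L^2(\R^m)$.
\end{example}

\subsection{Asymptotic relative efficiency for Gaussian data}

For Gaussian observations, the stochastic term and the drift in Theorem~\ref{thm:alt} carry the same coefficients.

\begin{corollary}\label{cor:are}
Let Assumptions~\ref{ass:cov} and~\ref{ass:nondet} hold, let $r=1$, and let $X_i=\xi_i+h_n1_{\{i>k^*\}}$ with $|h_n|=O(d_n/n)$. Denote the coordinates of $X_i$ by $X_i^{(l)}$ and put $\hat\beta_l:=\frac1n\sum_i(a_i-\bar a_n)X_i^{(l)}$. Then, for every sequence of symmetric score rules,
\[
\max_{k\le n}\Big\|S_{k,n}(a)-\sum_{l=1}^p\hat\beta_l\sum_{i=1}^k\big(X_i^{(l)}-\bar X_n^{(l)}\big)\Big\|=\sigma_n\,o_P(d_n).
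\]
\end{corollary}

Let $p=1$ and $\gamma(k)\sim k^{-D}L(k)$. Suppose that the scores remain correlated with the data, in the sense that
\begin{equation}\label{eq:nondeg}
\PP(\|\hat\beta_1\|>\epsilon\sigma_n)\to1\quad\text{for some }\epsilon>0 .
\end{equation}
Then $S_n(a)/\|\hat\beta_1\|$ differs from the CuSum statistic by $o_P(d_n)$, both under the hypothesis and under local level shifts. The two tests have the same limit distributions, so their asymptotic relative efficiency is $1$. The efficiency results of Dehling, Rooch and Taqqu (2017) and of Betken and Wendler (2020) thus hold for all symmetric scores that satisfy \eqref{eq:nondeg}. Estimating the score function from the pooled sample neither gains nor loses local power.

\section{Practical implementation}\label{sec:practice}

The coefficients $\hat J_\alpha$ involve the unknown map $G$, and for a general score rule they need not converge. For $p=1$, self-normalization removes them together with $d_n$. Following Shao (2011) and Betken and Wendler (2020), we write $S_k=S_{k,n}(a)$ and define
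\[
\mathrm{SN}_n(a):=\max_{1\le k<n}\frac{\|S_k\|}{\Big\{\frac1n\sum_{t=1}^k\big\|S_t-\frac tkS_k\big\|^2+\frac1n\sum_{t=k+1}^n\big\|S_t-\frac{n-t}{n-k}S_k\big\|^2\Big\}^{1/2}} .
\]

\begin{corollary}\label{cor:sn}
Let $p=1$ and $\gamma(k)\sim k^{-D}L(k)$.
\begin{enumerate}
\item[(i)] In the setting of Theorem~\ref{thm:null}, suppose that $\PP(\|\hat J_r\|>\epsilon\sigma_n)\to1$ for some $\epsilon>0$. Then, with $Z^\circ=Z^\circ_{r,H}$,
\[
\mathrm{SN}_n(a)\overset{\mathcal D}{\longrightarrow}\sup_{0<t<1}\frac{|Z^\circ(t)|}{\Big\{\int_0^t\big(Z^\circ(s)-\frac stZ^\circ(t)\big)^2ds+\int_t^1\big(Z^\circ(s)-\frac{1-s}{1-t}Z^\circ(t)\big)^2ds\Big\}^{1/2}} .
\]
\item[(ii)] In the setting of Corollary~\ref{cor:are}, suppose that \eqref{eq:nondeg} holds. Then $\mathrm{SN}_n(a)$ differs by $o_P(1)$ from the self-normalized CuSum statistic, which corresponds to $a_i=X_i$.
\end{enumerate}
\end{corollary}

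The limit in (i) depends only on $r$ and $H$. The asymptotic critical values of the self-normalized Wilcoxon test are therefore valid for every non-degenerate symmetric score rule, whether or not the scores converge. If $\hat J_r/\sigma_n$ tends to zero, terms of lower order may dominate, and the corollary makes no assertion.

\appendix
\section{Proofs}

Constants $C$ may change from line to line. They do not depend on $n$, on the multi-index $\alpha$ or on the score rule. We take $n$ large whenever this is needed.

\subsection{Construction of the rearrangement}

Fix $D_0\in(1/M,D)$ and let $m_i:=\E[\xi_i\mid\xi_1,\dots,\xi_{i-1}]$. By Assumptions~\ref{ass:cov} and~\ref{ass:nondet}, there is a $\rho\in(0,1)$ with
\begin{equation}\label{eq:C}
\|\Cov(\xi_i,\xi_j)\|\le C|i-j|^{-D_0}\quad(i\ne j),\qquad\|\Cov(m_i)\|\le\rho .
\end{equation}
The lemmas of this subsection and the proof of Proposition~\ref{prop:coupling} apply to every Gaussian sequence with marginals $\mu$ that satisfies \eqref{eq:C}. They do not use stationarity.

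Let $q_i$ be the conditional $\mu$-density of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$. The conditional covariance lies between $(1-\rho)I$ and $I$. Hence $q_i$ is positive, continuous and in $L^2(\mu)$.

Let $\Pi$ be a Poisson process on $\R^p\times(0,\infty)$ with intensity $\mu(dx)\,ds$. List its points as $(\zeta_j,\Gamma_j)$, with heights $\Gamma_1<\Gamma_2<\cdots$. The $\zeta_j$ are i.i.d.\ with law $\mu$ and independent of the heights. Following Popov and Teixeira (2015), we build $(\xi_i)$ from $\Pi$. Put $\Lambda_0:=0$. Given $\xi_1,\dots,\xi_{i-1}$ and $\Lambda_{i-1}$, let $W_i$ be the smallest $t>0$ for which the graph of $\Lambda_{i-1}+tq_i$ contains a point of $\Pi$. Denote this point by $(\zeta_{\pi(i)},\Gamma_{\pi(i)})$, call it the $i$th \emph{selected} point, and put
\[
\xi_i:=\zeta_{\pi(i)},\qquad\Lambda_i:=\Lambda_{i-1}+W_iq_i,\qquad\mathcal G_i:=\sigma(\xi_l,W_l:l\le i).
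\]
The points on or below the graph of $\Lambda_k$ are exactly the first $k$ selected points. Moreover,
\begin{equation}\label{eq:markov}
\text{given $\mathcal G_k$, the points above $\Lambda_k$ form a Poisson process with intensity $\mu(dx)\,ds$.}
\end{equation}
Indeed, suppose that this holds for $k=i-1$. The map $(x,s)\mapsto(x,(s-\Lambda_{i-1}(x))/q_i(x))$ turns these points into a Poisson process with intensity $q_i(x)\mu(dx)\,ds$. Its lowest point $(\xi_i,W_i)$ has law $q_i\mu\otimes\mathrm{Exp}(1)$, and above that point the process is again Poisson. This proves \eqref{eq:markov} by induction. It also shows that $(\xi_i)$ has the required law, and that the $W_i$ are i.i.d.\ standard exponential and independent of $(\xi_i)$.

We use two standard facts. Let
\[
Y_{i,\alpha}:=\langle q_i,\psi_\alpha\rangle=\E[\psi_\alpha(\xi_i)\mid\xi_1,\dots,\xi_{i-1}].
\]
The variable $\psi_\alpha(\xi_i)$ is a normalized Wick product of coordinates of $\xi_i$, and $Y_{i,\alpha}$ is the same Wick product of coordinates of $m_i$. Both belong to the Wiener chaos of order $|\alpha|$, on which $\|\cdot\|_\beta\le(\beta-1)^{|\alpha|/2}\|\cdot\|_2$ for $\beta\ge2$, and
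\begin{equation}\label{eq:wick}
|\E\psi_\alpha(\xi_i)\psi_\alpha(\xi_j)|\le\|\Cov(\xi_i,\xi_j)\|^{|\alpha|},\qquad
|\E Y_{i,\alpha}Y_{j,\alpha}|\le\|\Cov(m_i,m_j)\|^{|\alpha|};
\end{equation}
see Janson (1997, Chapters 3--5). The second fact is the maximal inequality of M\'oricz (1976): if $V_0=0$ and $\|V_l-V_k\|_\beta^2\le A(l-k)$ for some $\beta>2$ and all $0\le k<l\le n$, then $\|\max_{k\le n}|V_k|\|_\beta^2\le C_\beta An$.

We apply these facts to $T_{k,\alpha}$ for a fixed $\alpha\ne0$, with $\beta=4$ and with $A$ a multiple of $\max_{i\le n}\sum_{j\le n}\|\Cov(\xi_i,\xi_j)\|^{|\alpha|}$. Under \eqref{eq:C} this gives
\begin{equation}\label{eq:Tcrude}
\max_{k\le n}|T_{k,\alpha}|=O_P(n^{1-D_0/2}).
\end{equation}
Under Assumption~\ref{ass:cov} it gives, for any fixed $0<\kappa_0<\min\{D/2,H-1/2\}$,
\begin{equation}\label{eq:Tfine}
\max_{k\le n}|T_{k,\alpha}|=\begin{cases}O_P(d_n)&\text{if }|\alpha|=r,\\ O_P(n^{-\kappa_0}d_n)&\text{if }|\alpha|>r.\end{cases}
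\end{equation}

\begin{lemma}\label{lem:expansion}
Define $U_k$ by
\[
\Lambda_k=k+\sum_{1\le|\alpha|<M}T_{k,\alpha}\psi_\alpha+U_k .
\]
There are $z\in(0,1)$, $\vartheta\in(0,\frac14)$ and random variables $K_n=O_P(\sqrt n)$ such that, for all $k\le n$, $\alpha$ and $x$,
\[
|\langle U_k,\psi_\alpha\rangle|\le K_nz^{|\alpha|/2},\qquad|U_k(x)|\le CK_nw(x),\qquad\text{where }w(x):=e^{\vartheta|x|^2}.
\]
The Hermite series of $U_k$ converges to $U_k$ at every point.
\end{lemma}

Note that $w\in L^2(\mu)$, because $\vartheta<1/4$.

\begin{proof}
The coefficient $U_{k,\alpha}:=\langle U_k,\psi_\alpha\rangle$ equals
\[
\sum_{i\le k}(W_i-1)Y_{i,\alpha}+\begin{cases}\sum_{i\le k}\big(Y_{i,\alpha}-\psi_\alpha(\xi_i)\big)&\text{if }|\alpha|<M,\\[2pt] \sum_{i\le k}Y_{i,\alpha}&\text{if }|\alpha|\ge M.\end{cases}
\]
The first sum is a martingale. By Doob's inequality and \eqref{eq:wick}, its maximal square over $k\le n$ has expectation at most $4n\rho^{|\alpha|}$. For $|\alpha|<M$ the second sum is also a martingale, and the corresponding bound is $4n$.

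Let $|\alpha|\ge M$. The prediction errors $\varepsilon_i:=\xi_i-m_i$ are independent, with covariances at most $I$. Bessel's inequality gives $\sum_{i<j}\|\Cov(\varepsilon_i,\xi_j)\|^2\le p$. For $i<j$ we have
\[
\Cov(m_i,m_j)=\Cov(m_i,\xi_j)=\Cov(\xi_i,\xi_j)-\Cov(\varepsilon_i,\xi_j).
\]
Since $M\ge2$ and $MD_0>1$, it follows that $\sum_{i<j}\|\Cov(m_i,m_j)\|^M\le C$ for every $j$. Also $\|\Cov(m_i,m_j)\|\le\rho$, by the Cauchy--Schwarz inequality. Therefore \eqref{eq:wick} yields
\[
\Big\|\sum_{k<i\le l}Y_{i,\alpha}\Big\|_2^2\le C\rho^{|\alpha|}(l-k).
\]
Choose $\beta>2$ with $\rho_1:=(\beta-1)\rho<1$. The same bound holds for the squared $L^\beta$-norm, with $\rho_1$ in place of $\rho$. By the maximal inequality and the martingale bounds above,
\[
\E\max_{k\le n}U_{k,\alpha}^2\le Cn\rho_1^{|\alpha|}\quad\text{for all }\alpha .
\]

Fix $z\in(\rho_1,1)$ and put $K_n^2:=\sum_\alpha z^{-|\alpha|}\max_{k\le n}U_{k,\alpha}^2$. Then $\E K_n^2\le Cn$. Mehler's formula states that
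\[
\sum_\alpha z^{|\alpha|}\psi_\alpha(x)^2=(1-z^2)^{-p/2}\exp\Big(\frac{z|x|^2}{1+z}\Big).
\]
By the Cauchy--Schwarz inequality, $\sum_\alpha U_{k,\alpha}\psi_\alpha(x)$ converges locally uniformly and is bounded by $CK_nw(x)$, with $\vartheta=z/(2+2z)<1/4$. Its sum and $U_k$ are continuous and agree almost everywhere, so they agree everywhere.
\end{proof}

Choose $\eta\in(0,1)$ with $\vartheta(2+\eta)<1/2$, and put
\[
B_n:=\{x:|x|^2\le(2+\eta)\log n\},\qquad\text{so that}\qquad\mu(B_n^c)\le Cn^{-1-\eta/3}.
\]
Fix $0<\delta<\min\{D_0/2,\ 1/2-\vartheta(2+\eta),\ \eta/3\}$ and let $\Delta:=n^{1-\delta}$.

\begin{lemma}\label{lem:good}
The event $\Omega_n$ on which the following statements hold has probability tending to one.
\begin{enumerate}
\item[(a)] $\xi_1,\dots,\xi_n\in B_n$, and $\zeta_j\in B_n$ whenever $\Gamma_j\le2n$.
\item[(b)] $|\Lambda_k(x)-k|\le\Delta$ for all $k\le n$ and $x\in B_n$.
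\item[(c)] $|\Gamma_j-j|\le\Delta$ for all $j\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) fails with probability at most $3n\mu(B_n^c)$. By Lemma~\ref{lem:expansion} and \eqref{eq:Tcrude}, the supremum in (b) is
\[
O_P\big(n^{1-D_0/2}(\log n)^{M/2}+n^{1/2+\vartheta(2+\eta)}\big)=o_P(\Delta).
\]
Statement (c) follows from Kolmogorov's inequality, because $\delta<1/2$.
\end{proof}

The next lemma provides the encoding mentioned in the introduction.

\begin{lemma}\label{lem:net}
There is a deterministic finite set $\mathcal N_n$ of bounded non-negative Borel functions on $B_n$, with $\log|\mathcal N_n|\le C(\log n)^{p+1}$, such that the following holds with probability tending to one. For every $k\le n$ there is a $g_k\in\mathcal N_n$ with
\[
\Lambda_k\le g_k\le\Lambda_k+n^{-2}\quad\text{on }B_n,
\]
and $\Pi$ has no point $(x,s)$ with $\Lambda_k(x)<s\le\Lambda_k(x)+n^{-2}$.
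\end{lemma}

\begin{proof}
By \eqref{eq:markov}, the last assertion fails with probability at most $n\cdot n^{-2}$.

By Lemma~\ref{lem:expansion} and \eqref{eq:Tcrude}, with probability tending to one we have $|\langle\Lambda_k,\psi_\alpha\rangle|\le n^2z^{|\alpha|/2}$ for all $k\le n$ and all $\alpha$. Cram\'er's inequality for Hermite polynomials gives $|\psi_\alpha(x)|\le Ce^{|x|^2/4}\le Cn$ on $B_n$. Hence, for a large constant $C_0$, dropping the terms with $|\alpha|>C_0\log n$ changes $\Lambda_k$ by at most $n^{-3}$ on $B_n$.

At most $C(\log n)^p$ coefficients remain. Rounding them to multiples of $n^{-5}$ causes a further error of at most $n^{-3}$, and each rounded coefficient has at most $3n^7$ possible values. Add $n^{-2}/2$ to each of the possible rounded polynomials and take the positive part. These functions form $\mathcal N_n$.
\end{proof}

\subsection{Proofs for the sequential empirical process}

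\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
We prove both parts with $\kappa=\delta/3$.

(i) On $\Omega_n$ and for $i\le n$, the height $\Gamma_{\pi(i)}=\Lambda_i(\xi_i)$ is within $\Delta$ of $i$. By (c), $\pi(i)<2n$ and $|\pi(i)-i|\le2\Delta$. If $j\le n-2\Delta$, then $\Gamma_j\le n-\Delta\le\Lambda_n(\zeta_j)$, so the $j$th point is selected by step $n$. Since $\PP(\Omega_n)\to1$, every point is almost surely selected at some step. Thus $\pi$ is a permutation and (i) holds.

(ii) Let $Q_t(f):=\sum_{\Gamma_j\le t}f(\zeta_j)$. This process has independent and stationary increments. We may assume that $F$ is not almost everywhere zero.

\emph{Step 1: oscillations of $Q$.} Let $V_1,\dots,V_N$ be i.i.d.\ and non-negative, and let $c=2\E\max_lV_l$. Decompose according to the first index with $V_l>c$ and use $\PP(\max_lV_l\le c)\ge1/2$. This gives
\begin{equation}\label{eq:maxiid}
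N\E[V_11_{\{V_1>c\}}]\le c .
\end{equation}
We apply this with $N:=\lceil n^{\delta/2}\rceil$ to the copies of $V:=\sup_{t\le3\Delta}\|Q_t\|_\F$ obtained from $N$ consecutive intervals of length $3\Delta$. Call the resulting constant $c_1$. Then
\[
\PP(V>c_1)\le1/N,\qquad\E(V-c_1)_+\le c_1/N .
\]
Put $n':=\lceil n^{1-\kappa}\rceil\ge3N\Delta$. Symmetrization and L\'evy's inequality give
\[
\E\max_{k\le l}\Big\|\sum_{j\le k}f(\zeta_j)\Big\|_\F\le4e_l(\F)\le4\lceil l/n'\rceil e_{n'}(\F).
\]
Conditioning on the number of points of height at most $n'$, we obtain
\[
c_1\le4\E\sup_{t\le n'}\|Q_t\|_\F\le32\,e_{n'}(\F).
\]
Next let $c_2:=2\E\max_{j\le n}F(\zeta_j)$. By \eqref{eq:maxiid}, $n\int(F-c_2)_+\,d\mu\le c_2$. Put $\omega:=2c_1+c_2$.

Let $t^*$ be the first time at which $\|Q_t\|_\F>c_1$. On $\{t^*\le3\Delta\}=\{V>c_1\}$, let $V':=\sup_{t\le3\Delta}\|Q_{t^*+t}-Q_{t^*}\|_\F$. On this event, $V$ is at most $c_1+V'$ plus the norm of the jump at $t^*$. Hence
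\[
(V-\omega)_+\le\sum_{\Gamma_j\le3\Delta}(F(\zeta_j)-c_2)_++1_{\{t^*\le3\Delta\}}(V'-c_1)_+ .
\]
By the strong Markov property,
\begin{equation}\label{eq:osc}
\E(V-\omega)_+\le\frac{3\Delta c_2}n+\frac{c_1}{N^2}\le\frac{3\Delta}n\,\omega .
\end{equation}

\emph{Step 2: martingales.} For $0\le l\le n/\Delta$, put $t_l:=((l-1)\Delta)_+$ and $I_l:=(t_l,t_l+3\Delta]$. Define
\[
V^{(l)}:=\sup_{t\in I_l}\|Q_t-Q_{t_l}\|_\F,\qquad
N^{(l)}_k(f):=\E\big[Q_{t_l+3\Delta}(f)-Q_{t_l}(f)\,\big|\,\mathcal G_k\big].
\]
Each $V^{(l)}$ has the law of $V$. The process $(\|N^{(l)}_k\|_\F-\omega)_+$ is a submartingale in $k$, with expectation at most $\E(V-\omega)_+$. There are at most $2n/\Delta$ values of $l$. The inequalities of Markov and Doob, together with \eqref{eq:osc}, give for every $K>0$
\begin{equation}\label{eq:strips}
\PP\Big(\max_l\max\Big\{V^{(l)},\ \max_{k\le n}\|N^{(l)}_k\|_\F\Big\}>(1+K)\omega\Big)\le\frac{12}K .
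\end{equation}

\emph{Step 3: comparison.} By \eqref{eq:markov} and $\int f\,d\mu=0$,
\[
N^{(l)}_k(f)=\sum_{i\le k}f(\xi_i)1_{\{\Gamma_{\pi(i)}\in I_l\}}-\int f(x)\,\big|I_l\cap[0,\Lambda_k(x)]\big|\,\mu(dx),
\]
where $|\cdot|$ denotes length. We work on $\Omega_n$ and take $l=\lfloor k/\Delta\rfloor$. Then $\Gamma_k$ lies in the closure of $I_l$, and so does $\Lambda_k(x)$ for every $x\in B_n$. By (a), every point of height at most $t_l$ is selected by step $k$, and no point of height above $t_l+3\Delta$ is. So the sum in the last display equals $\sum_{i\le k}f(\xi_i)-Q_{t_l}(f)$.

The length in the integral equals $\Lambda_k(x)-t_l$ on $B_n$. Elsewhere it differs from this value by at most $\Lambda_n(x)+n$. Since $\sum_{i\le k}f(\zeta_i)=Q_{\Gamma_k}(f)$, we obtain
\[
\Big\|\sum_{i\le k}f(\xi_i)-\sum_{i\le k}f(\zeta_i)-\langle f,\Lambda_k\rangle\Big\|_\F\le V^{(l)}+\|N^{(l)}_k\|_\F+\int_{B_n^c}F\,(\Lambda_n+n)\,d\mu .
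\]
Because $\E\Lambda_n(x)=n$ for almost every $x$, the last term has expectation
\[
2n\int_{B_n^c}F\,d\mu\le2nc_2\,\mu(B_n^c)+2c_2\le C\omega .
\]
By \eqref{eq:strips}, the left-hand side is therefore $O_P(\omega)$, uniformly in $k\le n$. Finally, by Lemma~\ref{lem:expansion}, $\langle f,\Lambda_k\rangle$ differs from $\sum_{1\le|\alpha|<M}\langle f,\psi_\alpha\rangle T_{k,\alpha}$ by at most $CK_n\|f\|_2\|w\|_2$. This is $O_P(\sqrt n)$ uniformly in $f$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Write $\Sigma_k:=\|\sum_{j\le k}f(\zeta_j)\|_\F$, $F_n^*:=\max_{j\le n}F(\zeta_j)$ and $e_n:=e_n(\F)$. We use the inequality of Montgomery-Smith (1993),
\begin{equation}\label{eq:MS}
\PP\Big(\max_{k\le n}\Sigma_k>t\Big)\le9\,\PP(\Sigma_n>t/30),
\end{equation}
and that of Hoffmann-J{\o}rgensen (Ledoux and Talagrand, 1991, Proposition 6.8),
\begin{equation}\label{eq:HJ}
e_n\le8\E F_n^*+8t\qquad\text{whenever}\qquad\PP\Big(\max_{k\le n}\Sigma_k>t\Big)\le\frac18 .
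\end{equation}
We also need the implication
\begin{equation}\label{eq:envelope}
F_n^*=o_P(d_n)\quad\Longrightarrow\quad\E F_n^*=o(d_n).
\end{equation}
To prove it, fix $\epsilon>0$. The premise gives $n\mu(F>\epsilon d_n)\le1$ for large $n$. By Potter's bound and $H<1$,
\[
\E F_n^*\le\epsilon d_n+n\sum_{l\ge0}\epsilon d_{2^{l+1}n}\,\mu(F>\epsilon d_{2^ln})\le\epsilon d_n+\epsilon\sum_{l\ge0}2^{-l}d_{2^{l+1}n}\le C\epsilon d_n .
\]
In particular, $F$ is then integrable.

\emph{Sufficiency.} Assume \eqref{eq:iid}. By \eqref{eq:MS}, $\max_{k\le n}\Sigma_k=o_P(d_n)$, and hence $F_n^*=o_P(d_n)$. By \eqref{eq:envelope} and \eqref{eq:HJ}, both $\E F_n^*$ and $e_n$ are $o(d_n)$. Since $e_n$ is non-decreasing, Proposition~\ref{prop:coupling}(ii) gives
\begin{equation}\label{eq:high}
\max_{k\le n}\Big\|\sum_{i\le k}\Big(f-\sum_{|\alpha|<M}\langle f,\psi_\alpha\rangle\psi_\alpha\Big)(\xi_i)\Big\|_\F=o_P(d_n).
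\end{equation}
By \eqref{eq:Tfine}, the statements \eqref{eq:high} and \eqref{eq:urp} are equivalent.

\emph{Necessity.} Assume \eqref{eq:urp}. Taking differences in $k$ shows that $\max_{i\le n}F(\xi_i)=o_P(d_n)$, because the polynomial part of each summand is uniformly $O_P((\log n)^{r/2})$. Proposition~\ref{prop:coupling}(i), applied with $2n$, gives $F_n^*=o_P(d_n)$. So $\E F_n^*=o(d_n)$. Proposition~\ref{prop:coupling}(ii) and \eqref{eq:high} now yield
\[
\Sigma_n\le O_P\big(e_{\lceil n^{1-\kappa}\rceil}\big)+o_P(d_n).
\]
By \eqref{eq:MS} and \eqref{eq:HJ}, it follows that $e_n\le Ce_{\lceil n^{1-\kappa}\rceil}+o(d_n)$. Since $d_{\lceil n^{1-\kappa}\rceil}=o(d_n)$, the finite numbers $b_n:=e_n/d_n$ satisfy
\[
b_n\le\tfrac12\,b_{\lceil n^{1-\kappa}\rceil}+o(1).
\]
They are bounded by induction. Then $\limsup b_n\le\frac12\limsup b_n$, so $b_n\to0$. This proves \eqref{eq:iid}.

\emph{Sufficiency without Assumption~\ref{ass:nondet}.} We use the paving theorem of Marcus, Spielman and Srivastava (2015): for every bounded operator on $\ell^2(\N)$ with zero diagonal and every $\epsilon>0$, there is a finite partition of $\N$ such that the compression of the operator to each part has norm at most $\epsilon$.

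Let $\phi$ be the matrix-valued spectral density, normalized so that $\int\phi=I$. Choose $K$ such that $\phi_K:=\phi1_{\{\|\phi\|\le K\}}$ satisfies $\int\phi_K\ge I/2$. The block Toeplitz matrix of $\phi_K$ is a bounded operator. As a quadratic form, it is dominated by the covariance matrix of $(\xi_i)_{i\ge1}$. After its diagonal blocks are removed, it consists of $p^2$ bounded operators on $\ell^2(\N)$ with zero diagonal. Pave each of them with $\epsilon=1/(4p)$, and take the common refinement of the partitions.

On each part, the covariance matrix of the $\xi_i$ is at least $I/4$. Hence the subsequence indexed by an infinite part satisfies \eqref{eq:C} with $\rho=3/4$, and the argument for sufficiency gives \eqref{eq:high} for that subsequence. Finite parts contribute $O_P(1)$. Summing over the parts gives \eqref{eq:high} for the whole sequence, and hence \eqref{eq:urp}.
\end{proof}

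\subsection{Proofs for symmetric scores}

\begin{proof}[Proof of Theorems~\ref{thm:null} and~\ref{thm:alt}]
We work in model \eqref{eq:altmodel}, with $(\xi_i)$ constructed from $\Pi$. Stationarity is the special case $G_n=G$, $\tau=1/2$, in which $u_n=v_n=1$. We drop the index $n$ from $\nu_n$, $u_n$, $v_n$ and $B_n$. We choose non-negative versions of $u$ and $v$ with $\tau_nu+(1-\tau_n)v=1$ everywhere, so that $u,v\le C$.

\emph{Step 1: notation.} Let $\mu_{1,y}$ and $\mu_{2,y}$ be regular conditional laws of $\xi_1$ given $G(\xi_1)=y$ and $G_n(\xi_1)=y$, respectively. Define
\[
A_1f(y):=u(y)\int f\,d\mu_{1,y},\qquad A_2f(y):=v(y)\int f\,d\mu_{2,y}.
\]
These are the $\nu$-densities of the images of $f\mu$ under $G$ and $G_n$. Both operators are positive, and $\|A_lf\|_{L^2(\nu)}\le C\|f\|_{L^2(\mu)}$ by Jensen's inequality. Moreover, $A_1\psi_\alpha=uj_\alpha$ and $A_2\psi_\alpha=vj^{(n)}_\alpha$. Both vanish $\nu$-almost everywhere if $1\le|\alpha|<r$.

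For a function $\phi$ on $\X$, put $\|\phi\|_n^2:=\frac1n\sum_i\phi(X_i)^2$. The average of the laws of $X_1,\dots,X_n$ is $\nu$, so
\begin{equation}\label{eq:empnorm}
\E\|\phi\|_n^2=\|\phi\|^2_{L^2(\nu)}\quad\text{for deterministic }\phi .
\end{equation}

For bounded non-negative functions $g,g^*$ on $B$, let
\[
\lambda[g,g^*]:=A_1\big((g\wedge g^*)1_B\big)+A_2\big((g-g^*)_+1_B\big).
\]
This function has the following meaning. Take the points $(x,s)$ of $\Pi$ with $x\in B$ and $s\le g(x)$, and map each of them to
\begin{equation}\label{eq:ymap}
y=\begin{cases}G(x)&\text{if }s\le g^*(x),\\ G_n(x)&\text{otherwise.}\end{cases}
\end{equation}
For deterministic $g$ and $g^*$, the images have intensity $\lambda[g,g^*]\,\nu$.

\emph{Step 2: independent labels.} Fix $(g',g^*,g)\in\mathcal N_n^3$. Condition on the event that $\Pi$ has exactly $n$ points in the region $\{x\in B,\ s\le g(x)\}$; triples for which this event has probability zero can be ignored. Listed in random order, these points $(x_j,s_j)$ are i.i.d. Define $y_j$ by \eqref{eq:ymap}, and give the $j$th point the label $\chi_j:=1_{\{s_j\le g'(x_j)\}}$. Given $y_1,\dots,y_n$, the labels are independent Bernoulli variables with means $\theta(y_j)$, where
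\[
\theta:=\frac{\lambda[g'\wedge g,g^*]}{\lambda[g,g^*]},\qquad\frac00:=0 .
\]
Apply the score rule to $(y_1,\dots,y_n)$, and denote the centered scores by $c_1,\dots,c_n$. They are constants under the conditioning on the $y_j$. By symmetry of the rule, the variable
\[
\Xi:=\Big\|\sum_{j=1}^nc_j\big(\chi_j-\theta(y_j)\big)\Big\|
\]
does not depend on the order in which the points were listed. Its conditional mean is at most $\frac12(\sum_j\|c_j\|^2)^{1/2}$. Changing $\chi_j$ changes it by at most $\|c_j\|$. The bounded differences inequality gives
\[
\PP\Big(\Xi>\big(\tfrac12+t\big)\Big(\sum_j\|c_j\|^2\Big)^{1/2}\ \Big|\ y_1,\dots,y_n\Big)\le e^{-2t^2}.
\]
Let $t$ be a large constant times $(\log n)^{(p+1)/2}$, and take a union bound over $\mathcal N_n^3$. By Lemma~\ref{lem:net}, outside an event of probability at most $1/n$ we have
\begin{equation}\label{eq:union}
\Xi\le C(\log n)^{(p+1)/2}\Big(\sum_j\|c_j\|^2\Big)^{1/2}
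\end{equation}
for every triple whose region contains exactly $n$ points.

Now suppose that $\Omega_n$ and the event of Lemma~\ref{lem:net} occur as well. Since \eqref{eq:union} holds for all triples at once, we may apply it to the random triple $(g_k,g_{k^*},g_n)$. Its region contains exactly the first $n$ selected points. The $i$th selected point lies on or below $g_k$ if and only if $i\le k$, and likewise for $k^*$. Its image under \eqref{eq:ymap} is therefore $X_i$, and its label is $1_{\{i\le k\}}$. Let $\theta_k$ be the function $\theta$ of this triple. Using $\sum_i(a_i-\bar a_n)=0$, we obtain
\begin{equation}\label{eq:key}
\max_{k\le n}\Big\|S_{k,n}(a)-\sum_{i=1}^n(a_i-\bar a_n)\Big(\theta_k(X_i)-\frac kn\Big)\Big\|\le C\sigma_n\sqrt n\,(\log n)^{(p+1)/2}.
\end{equation}
The probability that \eqref{eq:key} fails tends to zero uniformly in $a$. It remains to expand $\theta_k$, which does not involve the score rule.

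\emph{Step 3: the denominator.} Since $\Lambda_k$ increases with $k$,
\[
\lambda_k:=\lambda[\Lambda_k,\Lambda_{k^*}]=A_1\big(\Lambda_{k\wedge k^*}1_B\big)+A_2\big((\Lambda_k-\Lambda_{k\wedge k^*})1_B\big).
\]
By Lemma~\ref{lem:net}, the numerator and the denominator of $\theta_k$ differ from $\lambda_k$ and $\lambda_n$ by at most $Cn^{-2}$. Put $b:=\tau_nA_11_{B^c}+(1-\tau_n)A_21_{B^c}$. Lemma~\ref{lem:good}(b) gives $|\lambda_n-n(1-b)|\le C\Delta$ on $\X$. Furthermore,
\[
\E\sum_{i=1}^nb(X_i)=n\mu(B^c)\le Cn^{-\eta/3}=o(n^{-\delta}).
\]
So with probability tending to one, $|\lambda_n(X_i)-n|\le C\Delta$ for all $i\le n$. On this event, uniformly in $i$ and $k$,
\begin{equation}\label{eq:ratio}
n\Big(\theta_k(X_i)-\frac kn\Big)=\big(1+O(n^{-\delta})\big)\Big(\lambda_k-\frac kn\lambda_n\Big)(X_i)+O(n^{-2}).
\end{equation}

\emph{Step 4: the numerator.} By Lemma~\ref{lem:expansion} and \eqref{eq:Tcrude}, uniformly in $k\le n$,
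\[
\Big|\Lambda_k1_B-k-\sum_{1\le|\alpha|<M}T_{k,\alpha}\psi_\alpha\Big|\le O_P(\sqrt n)\,w_n,\qquad
w_n:=w+\sqrt n\,1_{B^c}\sum_{|\alpha|<M}|\psi_\alpha| .
\]
The functions $w_n$ are deterministic. They are bounded in $L^2(\mu)$, by H\"older's inequality and $\mu(B^c)\le Cn^{-1-\eta/3}$. Hence $\|A_lw_n\|_n=O_P(1)$ by \eqref{eq:empnorm}. Since $A_1$ and $A_2$ are positive, $\lambda_k$ equals
\[
(k\wedge k^*)u+(k-k\wedge k^*)v+\sum_{r\le|\alpha|<M}\Big(T_{k,\alpha}\,uj_\alpha+(T_{k,\alpha}-T_{k\wedge k^*,\alpha})\big(vj^{(n)}_\alpha-uj_\alpha\big)\Big)
\]
up to a remainder whose norm $\|\cdot\|_n$ is $O_P(\sqrt n)$, uniformly in $k$. Define
\[
\Psi_k:=\Big(k\wedge k^*-\frac{kk^*}n\Big)(u-v)+\sum_{|\alpha|=r}T^\circ_{k,\alpha}\,uj_\alpha,\qquad
\epsilon_n:=\sum_{|\alpha|=r}\|uj_\alpha-vj_\alpha^{(n)}\|_{L^2(\nu)} .
\]
By \eqref{eq:Tfine}, \eqref{eq:empnorm} and Assumption~\ref{ass:alt},
\[
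\max_{k\le n}\|\Psi_k\|_n=O_P(d_n),\qquad
\max_{k\le n}\Big\|\lambda_k-\frac kn\lambda_n-\Psi_k\Big\|_n=O_P\big((n^{-\kappa_0}+\epsilon_n)d_n\big).
\]
Together with \eqref{eq:ratio}, this gives
\begin{equation}\label{eq:theta}
\max_{k\le n}\Big\|n\Big(\theta_k-\frac kn\Big)-\Psi_k\Big\|_n=O_P\big((n^{-\delta}+n^{-\kappa_0}+\epsilon_n)d_n\big).
\end{equation}

\emph{Step 5: conclusion.} For every function $\phi$, the Cauchy--Schwarz inequality gives
\[
\Big\|\frac1n\sum_i(a_i-\bar a_n)\phi(X_i)\Big\|\le\sigma_n\|\phi\|_n .
\]
Also,
\[
\frac1n\sum_i(a_i-\bar a_n)\Psi_k(X_i)=\sum_{|\alpha|=r}\tilde J_\alpha T^\circ_{k,\alpha}+\Big(k\wedge k^*-\frac{kk^*}n\Big)\tilde D .
\]
Since $\epsilon_n\to0$ and $H>1/2$, Theorem~\ref{thm:alt} follows from \eqref{eq:key} and \eqref{eq:theta}. Under stationarity, $\epsilon_n=0$, $\tilde D=0$ and $\tilde J_\alpha=\hat J_\alpha$. The left-hand side of \eqref{eq:theta} does not depend on $a$, so Theorem~\ref{thm:null} holds for every $\kappa<\min\{\delta,\kappa_0\}$.
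\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consistent}]
Since $\gamma(k)\to0$, the sequence $(\xi_i)$ is ergodic. By \eqref{eq:consistent}, the Cauchy--Schwarz inequality and the ergodic theorem, $\sigma_n=O_P(1)$ and
\[
\hat J_\alpha\overset P\longrightarrow\E[\varphi(X_1)j_\alpha(X_1)]=\E[\varphi(X_1)\psi_\alpha(\xi_1)] .
\]
Here we used $\E j_\alpha(X_1)=0$. The claims follow from Theorem~\ref{thm:null}, \eqref{eq:Tfine} and \eqref{eq:taqqu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:are}]
Assumption~\ref{ass:alt} holds by the example after Theorem~\ref{thm:alt}. If $\alpha$ is the $l$th unit vector, then $j_\alpha(y)=y_l$, and we write $\tilde J_l$ for $\tilde J_\alpha$. We have $v_n(y)=u_n(y)\exp(h_n\cdot y-|h_n|^2/2)$, and therefore
\[
\int\big(v_n-u_n-u_n\,h_n\cdot y\big)^2d\nu_n\le C\int\big(e^{h_n\cdot y-|h_n|^2/2}-1-h_n\cdot y\big)^2d\mu\le C|h_n|^4 .
\]
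By \eqref{eq:empnorm}, $\|\tilde D+\sum_lh_n^{(l)}\tilde J_l\|\le\sigma_nO_P(|h_n|^2)$. Moreover,
\[
\sum_{i\le k}(X_i-\bar X_n)=\sum_{i\le k}(\xi_i-\bar\xi_n)-\Big(k\wedge k^*-\frac{kk^*}n\Big)h_n,
\]
and this is $O_P(d_n)$ uniformly in $k$. So Theorem~\ref{thm:alt} gives the assertion with $\tilde J_l$ in place of $\hat\beta_l$.

The functions $u_n-1=(1-\tau_n)(u_n-v_n)$ are uniformly bounded and tend to zero in $L^2(\nu_n)$. The fourth moments of $\nu_n$ are bounded. Hence $\|(u_n-1)y_l\|_{L^2(\nu_n)}\to0$, and \eqref{eq:empnorm} gives $\|\tilde J_l-\hat\beta_l\|\le\sigma_n\,o_P(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sn}]
(i) The statistic is scale invariant. By Theorem~\ref{thm:null}, uniformly in $k$,
\[
\frac{S_{k,n}(a)}{\|\hat J_r\|d_n}=\frac{\hat J_r}{\|\hat J_r\|}\cdot\frac{T^\circ_{k,r}}{d_n}+o_P(1).
\]
The numerators and denominators in $\mathrm{SN}_n$ are Lipschitz functions of the path $(S_k)_{k\le n}$ in the maximum norm, with constants $1$ and $2$. They do not change when a real path is multiplied by a unit vector. By \eqref{eq:taqqu}, as processes in $t=k/n$, they converge jointly in distribution, in the uniform topology, to a common positive multiple of the numerator and denominator in the stated limit.

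It remains to check that the limiting denominator, which extends continuously to $[0,1]$, almost surely has no zero. A zero would make $Z^\circ$ linear on $[0,\frac12]$ or on $[\frac12,1]$. Then one of two second differences of $Z_{r,H}$ with step $\frac14$ would vanish. Each has variance $4^{-2H}(4-4^H)>0$ and belongs to the $r$th Wiener chaos, so its law has no atoms (Shigekawa, 1980). The continuous mapping theorem gives (i).

(ii) Passing to subsequences, we may assume that $nh_n/d_n$ converges. The CuSum path divided by $d_n$ then converges to a positive multiple of $Z^\circ_{1,H}$ plus a deterministic continuous function. The second differences of this limit again have no atoms. So the smallest denominator is bounded away from zero in probability. The claim follows from Corollary~\ref{cor:are}, condition \eqref{eq:nondeg} and the Lipschitz property.
\end{proof}

\section*{References}
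\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 2242--2274.

Betken, A. (2016). Testing for change-points in long-range dependent time series by means of a self-normalized Wilcoxon test. \emph{J. Time Series Anal.} 37, 785--809.

Betken, A. and Wendler, M. (2020). Rank-based change-point analysis for long-range dependent time series. arXiv:2004.06574.

Buchsteiner, J. (2015). Weak convergence of the weighted sequential empirical process of some long-range dependent data. \emph{Statist. Probab. Lett.} 96, 170--179.

Buchsteiner, J. (2018). The function-indexed sequential empirical process under long-range dependence. \emph{Bernoulli} 24, 2154--2175.

Chenouri, S., Mozaffari, A. and Rice, G. (2020). Robust multivariate change point analysis based on data depth. \emph{Canad. J. Statist.} 48, 417--446.

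Cui, X., Geng, H., Wang, G., Wang, Z. and Zou, C. (2025). ART: Distribution-free and model-agnostic changepoint detection with finite-sample guarantees. arXiv:2501.04475.

de Bernardini, D. F., Gallesco, C. and Popov, S. (2018). On uniform closeness of local times of Markov chains and i.i.d.\ sequences. \emph{Stochastic Process. Appl.} 128, 3221--3252.

Dehling, H., Rooch, A. and Taqqu, M. S. (2013). Non-parametric change-point tests for long-range dependent data. \emph{Scand. J. Stat.} 40, 153--173.

Dehling, H., Rooch, A. and Taqqu, M. S. (2017). Power of change-point tests for long-range dependent data. \emph{Electron. J. Stat.} 11, 2168--2198.

Dehling, H. and Taqqu, M. S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.

Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.

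Dudley, R. M. (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40, 40--50.

Hallin, M., del Barrio, E., Cuesta-Albertos, J. and Matr\'an, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: A measure transportation approach. \emph{Ann. Statist.} 49, 1139--1165.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer--Major--Donsker invariance principle. arXiv:2607.11469.

Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 327--350.

Montgomery-Smith, S. J. (1993). Comparison of sums of independent identically distributed random vectors. \emph{Probab. Math. Statist.} 14, 281--285.

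M\'oricz, F. (1976). Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 299--314.

Popov, S. and Teixeira, A. (2015). Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17, 2545--2593.

Shao, X. (2011). A simple test of changes in mean in the possible presence of long-range dependence. \emph{J. Time Series Anal.} 32, 598--606.

Shigekawa, I. (1980). Derivatives of Wiener functionals and absolute continuity of induced measures. \emph{J. Math. Kyoto Univ.} 20, 263--289.

Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.

Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.

Werenski, M., Masud, S. B., Murphy, J. M. and Aeron, S. (2023). On rank energy statistics via optimal transport: Continuity, convergence, and change point detection. arXiv:2302.07964.

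Wu, W. B. (2003). Empirical processes of long-memory sequences. \emph{Bernoulli} 9, 809--831.

\endgroup

\end{document}
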